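\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\st}{\mathrm{st}}

\title[The $A+B$ theorem for conifold transitions]
{A direct proof of the $A+B$ theorem\\ for conifold transitions\\ of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
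A theorem of Lee, Lin and Wang says that the Gromov--Witten theory and the variation of Hodge structures on one side of a projective conifold transition of Calabi--Yau threefolds, once linked with the vanishing cycles, determine those on the other side. We give a short proof which uses no degeneration formula, no nilpotent orbit theorem and no mixed Hodge theory. For suitable almost complex structures the two sides have the same non-exceptional curves, and one local integral leads to a closed formula for the prepotential of the smoothing.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main result}

Let $\bar X$ be a projective threefold whose singularities are nodes $p_1,\dots,p_k$. Suppose that it has a projective smoothing $X$, with vanishing spheres $S_i\cong S^3$, and a projective small resolution $\psi:Y\to\bar X$, with exceptional curves $C_i\cong\PP^1$. This is a \emph{projective conifold transition} $X\nearrow Y$. We assume that $X$ and $Y$ are Calabi--Yau, meaning $K\cong\OO$ and $H^1(\OO)=0$. The Kuranishi family $\mathcal X\to\M$ of $\bar X=X_0$ then has a smooth base \cite{Ka,Ti}. We write $\D\subset\M$ for the discriminant and $\M_Y$ for the Kuranishi space of $Y$.

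The $A$ model of a Calabi--Yau threefold is its Gromov--Witten (GW) theory in all genera. Apart from classical terms, it consists of the virtual numbers $N_{g,\beta}$ of genus $g$ curves of class $\beta\ne0$. The $B$ model is the variation of Hodge structures (VHS) on $H^3$. The complements
\[
X^\circ=X\setminus\bigcup\nolimits_i S_i,\qquad Y^\circ=Y\setminus\bigcup\nolimits_i C_i
\]
are diffeomorphic, and this gives a map $\chi:H_2(Y)=H_2(X^\circ)\to H_2(X)$.

Our purpose is to prove the theorem of Lee, Lin and Wang \cite[Theorem 0.3]{LLW}. Each part below is followed by its precise meaning.

\begin{theorem}\label{t:main}
Let $X\nearrow Y$ be as above, with $X=X_m$ for some $m\in\M\setminus\D$ near $0$.
\begin{enumerate}
\item $A(Y)$ contains $A(X)$. For all $g$ and all $\beta\neq0$ there is a finite sum formula
\[
N^X_{g,\beta}=\sum\nolimits_{\chi(\gamma)=\beta}N^Y_{g,\gamma}.
\]
\item $B(X)$ contains $B(Y)$. The discriminant is a hyperplane arrangement with axis $\M_Y\subset\M$. Along the axis, the limiting Hodge filtration on the monodromy invariant part of $H^3(X)$ induces the VHS of $Y$ on the quotient by the vanishing cycles.
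\item The $A$ model of $X^\circ$, linked with the $S_i$, determines $A(Y)$. For $\chi(\gamma)\neq0$, the virtual number $N^{X^\circ}_{g,\gamma}$ of curves of class $\gamma\in H_2(X^\circ)$ is well defined and equals $N^Y_{g,\gamma}$. The other invariants of $Y$ depend only on the topology of the transition.
\item The $B$ model of $Y^\circ$, linked with the $C_i$, determines $B(X)$. The prepotential of $X$ is
\begin{equation}\label{e:main}
u=\sum_{i=1}^k\frac{w_i^2(\log w_i-\frac12)}{4\pi\sqrt{-1}}
+\frac12\sum_{j,l=1}^\mu\Lambda_{jl}(s)\,r_jr_l
+\sum_{n\neq2}\frac{2}{2-n}\,u^\circ_n(r,s).
\end{equation}
\end{enumerate}
\end{theorem}

In \eqref{e:main}, $(r,s)$ are period coordinates in which $\M_Y=\{r=0\}$, and $w_i=\sum_ja_{ij}r_j$, where $(a_{ij})$ is the relation matrix of the $[C_i]$. The function $u^\circ$ is a quadratic expression in the periods of $Y^\circ$, and $u_n^\circ$ is its part of degree $n$ in $r$. The matrix $\Lambda$ records how the exceptional curves link holomorphically in $Y$ (\S\ref{s:linkedB}).

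Parts (1) and (3) come from a dimension count. Curves in $Y$ have expected dimension $0$, and meeting $C_i$ is a condition of real codimension $2$. So after a generic perturbation of the complex structure, no curve in $\bar X$ passes through a node. By Gromov compactness the curves in $X$ stay away from the $S_i$, and both sides count curves in the same open manifold.

Parts (2) and (4) come from integrating the holomorphic $3$-form over a disc transverse to $S_i$. This exhibits all the logarithms in the periods of $X$. The single-valued periods are exactly those of $Y^\circ$, and Griffiths transversality supplies the others, up to the constant of integration $\Lambda$.

The $B$ model of $Y^\circ$ needs a comment. In \cite[\S6.3]{LLW} its Hodge filtration is considered only to first order along $\M_Y$, because $Y^\circ$ might be obstructed. It is then asserted that this filtration lifts uniquely to $H^3(X)$ and extends uniquely to $\M$. We do not prove these two intermediate assertions, and Proposition~\ref{p:sharp} shows that neither follows from Hodge theory and the monodromy. We show instead that $Y^\circ$ is formally unobstructed, use its periods to all orders, and fix the lift by $\Lambda$. The geometric input is the same as in \cite{LLW}: everything is constructed from $Y$ and the curves $C_i$.

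\subsection{Earlier work}

The formula in (1) is due to Li and Ruan \cite{LR}; see \cite{LY} for an algebraic proof. The linked theories were introduced in \cite{LLW}. The proof there uses two semistable degenerations, relative GW theory and the degeneration formula, the Clemens--Schmid sequence, an extension of the nilpotent orbit theorem, and mixed Hodge modules. We use none of these, and no result of \cite{LLW,LR,LY}. We rely on the smoothness of $\M$, on standard deformation theory and pure Hodge theory, and on the three general facts about holomorphic curves stated in \S\ref{s:facts}.

Several ideas are borrowed. The topology in \S\ref{s:top} goes back to Clemens \cite{Cl}, and the map $\phi_t$ is standard; see \cite{Co}. Wilson \cite{Wi} combined almost complex perturbations with Gromov compactness to count exceptional curves. A small resolution is used in \cite{NNU} to keep holomorphic discs away from the singular points of a toric degeneration, and open curves on the two sides of the local conifold are matched in \cite{ES}. Proposition~\ref{p:def} contains Friedman's description of the smoothing directions \cite{Fr} (compare \cite{RT}), and its last part is an argument of Schlessinger \cite{Sch}. The logarithmic term of \eqref{e:main} is familiar in physics and is obtained in this generality in \cite[\S3]{LLW}. The matrix $\Lambda$ imitates the regularized integrals of the third kind in the degeneration of curves \cite{Fay}. For the relation of such limit periods with heights, see \cite{BJS,Be}.

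\section{The basic exact sequences from topology}\label{s:top}

In this section we identify $X^\circ$ with $Y^\circ$ and compare the homology of $X$ and $Y$.

\begin{convention}
We put $\ii=\sqrt{-1}$ and $U=Y^\circ=\bar X\setminus\{p_1,\dots,p_k\}$. Homology has integer coefficients and cohomology has complex coefficients. The base $\M$ is shrunk whenever necessary. Nodes are rational singularities, so $H^q(\bar X,\OO)=H^q(Y,\OO)=0$ for $q=1,2$. Hence we may embed $\mathcal X\subset\PP^N\times\M$ and choose a generator $\Omega$ of the relative dualizing sheaf.
\end{convention}

\subsection{Local geometry}\label{s:local}

The quadrics $Q_t=\{x_0^2+\dots+x_3^2=4t\}\subset\CC^4$ form the versal deformation of the node. So any chart $(\bar X,p_i)\cong(Q_0,0)$ extends to an identification of $X_m$, near $p_i$, with $Q_{t_i(m)}$. The $t_i$ are holomorphic and $\D=\{t_1\cdots t_k=0\}$.

On $Q_0\setminus0$ put $\rho=|x|/\sqrt2$ and $\phi_t(x)=x+t\bar x/\rho^2$. Every point of $Q_0\setminus 0$ can be written $z(a+\ii b)$ with $a,b\in\RR^4$ orthonormal, $|z|=\rho$ and $\arg z$ arbitrary. Then
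\[
\phi_t\big(z(a+\ii b)\big)=(z+t/z)\,a+\ii\,(z-t/z)\,b\in Q_t.
\]
For $t\neq0$ the points of $Q_t$ are $\sqrt t\,(\xi+\ii\xi')$, with real vectors $\xi\perp\xi'$ such that $|\xi|^2=4+|\xi'|^2$. Thus $Q_t\cong TS^3\cong S^3\times\RR^3$, and the zero section $S$ is the vanishing sphere. Taking $z/\sqrt t$ real shows that $\phi_t$ maps $\{\rho^2>|t|\}$ diffeomorphically onto $Q_t\setminus S$.

The map
\begin{equation}\label{e:param}
(z,v)\longmapsto\phi_t\big(z(1,\ii v)\big)=\big(z+t/z,\ \ii(z-t/z)v\big),\qquad v\in S^2\subset\RR^3,
\end{equation}
turns a path in the $z$-plane into an oriented $3$-chain in $Q_t$. We need two such chains.
\begin{itemize}
\item The clockwise half circle from $\sqrt t$ to $-\sqrt t$ gives $S$.
\item Fix a value of $\log t$ and $\e>|t|^{1/2}$. The path on which $\log z$ runs linearly from $\frac12\log t$ to $\log\e$ gives a disc $D(\e)$. Its boundary is $\phi_t(\Sigma(\e))$, where $\Sigma(\e)=\{\e(1,\ii v)\}\cong S^2$.
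\end{itemize}
The disc meets $S$ only at its centre. When $\log t$ is real, the two chains are $\ii\RR^3$ and $\RR^3$ there, in the coordinates $x_1,x_2,x_3$. Hence $D(\e)\cdot S=1$. Adding $2\pi\ii$ to $\log t$ adds $S$ to $D(\e)$, which is the Picard--Lefschetz formula.

\subsection{Global topology}\label{s:global}

Fix a small $\e_0$. For $\e\le\e_0$ let $U_\e\subset U$ be the complement of the $k$ sets $\{\rho\le\e\}$. By Ehresmann's theorem the maps $\phi_{t_i(m)}$ on $\{\rho\le\e_0\}$ extend to diffeomorphisms
\[
\Phi_m:U\setminus\bigcup\nolimits_i\{\rho^2\le|t_i(m)|\}\longrightarrow X_m\setminus\bigcup\nolimits_iS_i,
\]
smooth in $m$, with $\Phi_0=\mathrm{id}$. (If $t_i(m)=0$, then $S_i$ means the node.) We use them to identify $H_*(X^\circ)$ with $H_*(U)$. Both $X$ and $Y$ are obtained by filling in the boundary of $U_\e$ as the charts prescribe, so each is obtained from the other by surgery.

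The link of $p_i$ is a trivial $S^2$-bundle over $S_i$, with fibre $\Sigma_i$. It is also an $S^3$-bundle over $C_i$. The two fibres generate its $H_2$ and its $H_3$, so each maps with degree $\pm1$ to the base of the other bundle. Changing the sign of $x_3$ if necessary, we arrange that $[\Sigma_i]=[C_i]$ in $Y$. Put
\[
R=\Big\{a\in\ZZ^k:\sum\nolimits_i a_i[C_i]=0\text{ in }H_2(Y)\Big\}.
\]

\begin{lemma}\label{l:top}
We have $H_2(U)=H_2(Y)$. The resulting map $\chi:H_2(Y)\to H_2(X)$ is onto, and its kernel is generated by the $[C_i]$. There are exact sequences
\[
0\to H_3(U)\to H_3(X)\xrightarrow{\ \Gamma\mapsto(\Gamma\cdot S_i)\ }R\to0,
\qquad
\ZZ^k\xrightarrow{\ (S_i)\ }H_3(U)\to H_3(Y)\to0.
\]
\end{lemma}

\begin{proof}
The Thom isomorphism gives $H_q(X,X^\circ)=\bigoplus_iH_{q-3}(S_i)$ and $H_q(Y,U)=\bigoplus_iH_{q-4}(C_i)$. So the sequences of the two pairs read
\begin{gather*}
0\to H_3(U)\to H_3(X)\to\ZZ^k\to H_2(U)\to H_2(X)\to0,\\
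\ZZ^k\to H_3(U)\to H_3(Y)\to0\to H_2(U)\to H_2(Y)\to0.
\end{gather*}
The generators of $\ZZ^k$ go to the normal spheres, which we have just identified.
\end{proof}

From now on $H_3$ is taken modulo torsion. Let $(a_{ij})$ be a $k\times\mu$ matrix whose columns are a basis of $R$, and let $V\subset H_3(X)$ be the saturation of the span of the $S_i$. By the lemma and Poincar\'e duality,
\[
V\subset V^\perp=H_3(U),\qquad V^\perp/V=H_3(Y),\qquad V=R^*.
\]
In particular $h:=h^{2,1}(X)=h^{2,1}(Y)+\mu$. Let $\alpha_1,\dots,\alpha_\mu$ be the basis of $V$ dual to the columns. Extend it to a symplectic basis $\alpha_p,\beta_p$ $(0\le p\le h)$ of $H_3(X)$ with $\beta_p\cdot\alpha_q=\delta_{pq}$. Then
\begin{equation}\label{e:basis}
[S_i]=\sum\nolimits_{j=1}^\mu a_{ij}\alpha_j,\qquad \beta_j\cdot S_i=a_{ij}\quad(1\le j\le\mu).
\end{equation}
The $\alpha_p,\beta_p$ with $p\in I:=\{0,\mu+1,\dots,h\}$ lie in $H_3(U)$, and they project to a symplectic basis of $H_3(Y)$.

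Let $\Gamma\in H_3(X)$ and $a_i=\Gamma\cdot S_i$. By the lemma there is a chain $\theta$ in $\overline U_{\e_0}$, with boundary $-\sum a_i\Sigma_i(\e_0)$, such that $\Phi_m(\theta)+\sum a_iD_i(\e_0)$ represents $\Gamma$. Prolong $\theta$ along the cones over the $\Sigma_i$ to a chain $\theta(\e)$ with boundary $-\sum a_i\Sigma_i(\e)$. Whenever all $|t_i|<\e^2$,
\begin{equation}\label{e:cycle}
\Gamma=\Big[\Phi_m(\theta(\e))+\sum\nolimits_ia_iD_i(\e)\Big].
\end{equation}
The limit $\theta(0)$ is a chain in $Y$ with boundary $-\sum a_iC_i$.

\section{Gromov--Witten theory and generic perturbations}

Here we show that, after a perturbation, curves of given genus and degree keep away from the nodes and the vanishing spheres. Stable maps have connected domains, and degrees are measured in $\PP^N$.

\subsection{Three general facts}\label{s:facts}

Let $(Z,\omega)$ be a closed symplectic manifold.

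\smallskip
\noindent(G) \emph{Compactness} \cite{Gr,IS}. Let $J_n\to J$ be a $C^\infty$-convergent sequence of tame almost complex structures. Every sequence of $J_n$-holomorphic stable maps of fixed genus and bounded area has a subsequence converging to a $J$-holomorphic stable map. The images converge in the Hausdorff metric. In any neighbourhood of the limiting image, the maps are eventually homologous to the limit.

\smallskip
\noindent(T) \emph{Transversality} \cite[\S4.6]{We}; see also \cite[Ch.~3]{MS}. Suppose $\dim_\RR Z=6$ and $c_1(Z)=0$. Fix a compatible $J^{\st}$, an open set $O$, and a submanifold $C$ of real codimension $c$. Consider the compatible $J$ which equal $J^{\st}$ outside $O$. For a $C^\infty$-dense set of them, the simple $J$-holomorphic curves which meet $O$, with one marked point mapped to $C$, form a manifold of dimension $2-c$.

\smallskip
\noindent(V) \emph{Virtual counts} \cite{Si1,Si2}. Suppose $\dim_\RR Z=6$ and $c_1(Z)=0$, and let $J$ be tame. The space $\Mbar_g(Z,J,\beta)$ of stable maps has a virtual class of dimension $0$. So each open and closed subset has a rational count, which is additive and has the following properties.
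\begin{enumerate}
\item[(a)] For projective $Z$, the total count is the algebraic invariant $N^Z_{g,\beta}$.
\item[(b)] The slices of an open and closed subset of the moduli space over a path of tame structures all have the same count.
\item[(c)] If all maps in the subset have image in an open set $O$, the count depends only on $(O,J|_O)$.
\end{enumerate}
Property (c) is part of the construction. The class is the localized Euler class of $\bar\p_J$, which is defined by any neighbourhood of the zero set, and the maps into $O$ form such a neighbourhood. Counts of open and closed subsets are used in the same way in \cite{IP}.

\smallskip
On a Calabi--Yau threefold $H^1=0$. So for $\beta\neq0$ the dimension, unit and divisor axioms give
\begin{equation}\label{e:ins}
\langle T_1,\dots,T_n\rangle_{g,\beta}=N_{g,\beta}\prod\nolimits_\nu(T_\nu\cdot\beta),
\end{equation}
where $T\cdot\beta=0$ for $\deg T\ne2$. We may therefore omit insertions.

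\subsection{Perturbations}

Write $J^{\st}$ for the integrable complex structures, and put $C=\bigcup_iC_i$.

\begin{definition}
A \emph{perturbation} is a smooth family $(J_m)$ of almost complex structures on the smooth loci of the $X_m$, for $m$ near $0$. We require it to be tamed by the Fubini--Study form and to equal $J^{\st}$ near $p_1,\dots,p_k$ in $\mathcal X$. Then $J_0$ extends to $Y$. The perturbation is \emph{generic} if a K\"ahler form on $Y$ tames $J_0$, and every $J_0$-holomorphic stable map to $Y$ which meets $C$ has its image in $C$.
\end{definition}

The Cayley transform $J\mapsto(J+J^{\st})^{-1}(J-J^{\st})$ identifies tame structures with antilinear endomorphisms of norm $<1$. These form a convex set, which has three consequences.
\begin{enumerate}
\item[(P1)] Two perturbations with the same $J_0$ are joined by a segment of such perturbations.
\item[(P2)] A perturbation extends to a smooth family of tame structures on $\PP^N$, standard near the nodes. Indeed, extend its transform by zero on the orthogonal complement of $TX_m$, and then off $\mathcal X$ by a partition of unity.
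\item[(P3)] Let $J_0$ be tame on $U$ and standard outside $U_\e$. It is the central member of a perturbation with $J_m=(\Phi_m)_*J_0$ on $\Phi_m(U_\e)$. Indeed, $(\Phi_m)_*J_0$ is tame on $\Phi_m(U_{\e/2})$ for small $m$, and we cut off its transform in the region $\e/2<\rho<\e$.
\end{enumerate}

\begin{lemma}
Generic perturbations exist.
\end{lemma}

\begin{proof}
Apply (T) to $Y$, with $O=U_{\e_0}$ and $c=4$. We get $J_0$ such that no simple curve meets both $O$ and $C$. Take it so close to $J^{\st}$ that the Fubini--Study form tames it on $U$, and extend it by (P3).

Suppose that a stable map meets $C$ but is not contained in $C$. By connectedness the same holds for one of its non-constant components, and hence for the underlying simple curve. This curve misses $O$. So $\psi$ maps it holomorphically into one of the charts $Q_0\subset\CC^4$, and therefore to a point. Hence it lies in $C$, a contradiction.
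\end{proof}

\begin{lemma}\label{l:away}
Fix the central member $J_0$ of a generic perturbation, a genus $g$ and a degree $d>0$. For all small $\e$ the following hold for stable maps of genus $g$ and degree $d$.
\begin{enumerate}
\item[(i)] All $J_0$-holomorphic maps to $Y$ have image in $U_\e$.
\item[(ii)] Let $(J^\tau_m)_{0\le\tau\le1}$ be a segment of perturbations with $J_0^\tau=J_0$. For all $m\notin\D$ near $0$ and all $\tau$, all $J_m^\tau$-holomorphic maps to $X_m$ have image in $\Phi_m(U_\e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $J_0$ to $\PP^N$ by (P2). Let $\mathcal N$ be the space of stable maps to $\PP^N$, of genus $g$ and degree $d$, with image in $\bar X$. It does not depend on the extension, and it is compact by (G).

Consider a non-constant component of a member of $\mathcal N$. It meets the nodes in finitely many points, and is holomorphic near them. As $\psi$ is projective, the component lifts to a $J_0$-holomorphic map to $Y$. The lift is not contained in $C$, so it misses $C$. Since $d>0$, the non-constant components cover the whole image. Thus no member of $\mathcal N$ passes through a node, and by compactness they all lie in $U_\e$ for small $\e$.

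A map as in (i) is not contained in $C$. So it misses $C$ and belongs to $\mathcal N$. This proves (i).

If (ii) fails, take offending maps with $m_n\to0$ and $\tau_n\to\tau$. Extend the two ends of the segment to $\PP^N$, and interpolate. By (G) a subsequence of the maps converges to a member of $\mathcal N$. Its image lies in $\bigcup_m\Phi_m(U_\e)$, which is open in $\mathcal X$. The same then holds for large $n$, a contradiction.
\end{proof}

\section{Period integrals and deformation theory}

We compute the singular part of the periods directly, and then read off the structure of $\M$.

\subsection{The local integral}

Near $p_i$ write
\[
\Omega=f(x,m)\,\Omega^{\st},\qquad
\Omega^{\st}=\frac{dx_1\wedge dx_2\wedge dx_3}{8\pi^2x_0},
\]
with $f$ holomorphic and $f(0,0)\neq0$. Pull $\Omega$ back by \eqref{e:param} and integrate over $S^2$. The result is $G(z,t/z)\,dz/z$, where
\[
G(z,z')=\frac{(z-z')^2}{2\pi\ii}\int_{S^2}f\big(z+z',\ii(z-z')v;m\big)\frac{dv}{4\pi}
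=\sum_{n,n'\ge0}c_{nn'}(m)\,z^nz'^{\,n'}.
\]
The substitution $v\mapsto-v$ shows that $c_{nn'}=c_{n'n}$. Also $c_{nn'}=0$ for $n+n'<2$, and $c_{11}=-f(0,m)/\pi\ii$.

Now integrate in $z$ term by term. At the endpoints $z=\pm\sqrt t$, the terms $(n,n')$ and $(n',n)$ with $n\ne n'$ cancel. Hence
\begin{align}
w&:=\int_S\Omega=-\pi\ii\sum_{n\ge1}c_{nn}t^n,\label{e:w}\\
\int_{D(\e)}\Omega&=\frac{w}{2\pi\ii}\log\frac t{\e^2}+\mathcal R(\e,m),
\qquad
\mathcal R=\sum_{n\neq n'}\frac{c_{nn'}}{n-n'}\,\e^{n}\Big(\frac t\e\Big)^{n'}.\label{e:D}
\end{align}
The function $\mathcal R$ is holomorphic in $m$ where $|t|<\e^2$. Only the terms with $n'\le1$ contribute to its differential at $m=0$, and these have $n\ge2$. So
\begin{equation}\label{e:small}
d_m\mathcal R(\e,0)=O(\e).
\end{equation}

By \eqref{e:w}, $w=e\,t$ for a holomorphic function $e(m)$ with $e(0)=f(0,0)$. Replace $x$ by $\sqrt e\,x$ at each node. From now on we thus have
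\[
t_i=w_i=\int_{S_i}\Omega,\qquad f(0,0)=1.
\]
A chart on $\bar X$ which already satisfies $f(0,0)=1$ is unchanged by this step.

\begin{proposition}\label{p:per}
For each $\Gamma\in H_3(X)$ there is a holomorphic function $P_\Gamma$ on $\M$ such that
\[
\int_\Gamma\Omega=P_\Gamma+\frac1{2\pi\ii}\sum\nolimits_i(\Gamma\cdot S_i)\,w_i\log w_i .
\]
\end{proposition}

\begin{proof}
By \eqref{e:cycle} and \eqref{e:D}, the identity holds off $\D$ with
\begin{equation}\label{e:P}
P_\Gamma=\int_{\theta(\e)}\Phi_m^*\Omega
+\sum\nolimits_i(\Gamma\cdot S_i)\Big(\mathcal R_i(\e,m)-\frac{\log\e}{\pi\ii}\,w_i\Big).
\end{equation}
This function is smooth near $0$. It is holomorphic off $\D$, because periods of a smooth family are. So it is holomorphic.
\end{proof}

\subsection{Deformation theory}

Put $r_j=P_{\alpha_j}=\int_{\alpha_j}\Omega$ for $1\le j\le\mu$. By \eqref{e:basis}, $w_i=\sum_ja_{ij}r_j$. Since $(a_{ij})$ has rank $\mu$, the $w_i$ and the $r_j$ have the same linear span.

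\begin{proposition}\label{p:def}
\begin{enumerate}
\item[(i)] $\dim\M=h$, and $r_1,\dots,r_\mu$ are part of a coordinate system. Thus $\D$ is the union of the hyperplanes $\sum_ja_{ij}r_j=0$.
\item[(ii)] The axis $\{r=0\}$ is $\M_Y$.
\item[(iii)] The formal completion of $\mathcal X$ along $U$ is the miniversal formal deformation of $U$. In particular $U$ is formally unobstructed.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subset T_0\M$ be the common kernel of the $dr_j$, or equivalently of the $dt_i$. It consists of the locally trivial first-order deformations, so $K=H^1(\bar X,T_{\bar X})$. By Hartogs' theorem, $T_{\bar X}$ and $\psi_*T_Y$ both equal the direct image of $T_U$. The Leray sequence then gives an injection $K\to H^1(Y,T_Y)$, which sends a deformation to its simultaneous resolution. By openness of versality \cite{Bi}, $T_m\M\to H^1(X,T_X)$ is onto. Therefore
\[
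h\le\dim\M\le\mu+\dim K\le\mu+h^{2,1}(Y)=h,
\]
and equality holds throughout. This gives (i), and shows that both maps are bijective.

Over $\{r=0\}$ the family is a product near the nodes, so it has a simultaneous small resolution. This is a deformation of $Y$ with smooth base and bijective Kodaira--Spencer map, which gives (ii).

Finally, $\OO_{\bar X}$ has depth $3$ at the nodes, so its local cohomology there vanishes in degrees $\le2$. Hence the restriction map
\[
T_0\M=\operatorname{Ext}^1_{\bar X}(\Omega^1_{\bar X},\OO)\to\operatorname{Ext}^1_U(\Omega^1_U,\OO)=H^1(U,T_U)
\]
is bijective. As $\M$ is smooth, this gives (iii).
\end{proof}

\subsection{The prepotential}\label{s:pre}

We recall the construction of Bryant and Griffiths \cite{BG}. On the Kuranishi space of a Calabi--Yau threefold, $F^3=\CC\Omega$ and $F^1=(F^3)^\perp$. By local Torelli, $\Omega$ and its first derivatives form a basis of $F^2$. So the periods of $\Omega$ determine the VHS.

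The subspace $F^2H^3(Y)$ is Lagrangian. After replacing some pairs $(\alpha_p,\beta_p)$, $p\in I$, by $(\beta_p,-\alpha_p)$, we may therefore assume that
\begin{equation}\label{e:alpha}
\text{the periods over $\alpha_p$, $p\in I$, are linear coordinates on $F^2H^3(Y)$.}
\end{equation}
Renumber these pairs so that $P_{\alpha_0}(0)\ne0$. Rescale $\Omega$ so that $P_{\alpha_0}\equiv1$, and normalize the charts again. Put
\[
z_p=\int_{\alpha_p}\Omega,\qquad \Pi_p=\int_{\beta_p}\Omega .
\]
Then $s=(z_{\mu+1},\dots,z_h)$ is a coordinate system on $\M_Y$, and $(z_1,\dots,z_h)=(r,s)$ is one on $\M$.

Griffiths transversality gives $\int_X\Omega\wedge\nabla\Omega=0$, that is, $\sum z_p\,d\Pi_p=\sum\Pi_p\,dz_p$. So the \emph{prepotential} $u=\frac12\sum_{p=0}^hz_p\Pi_p$ satisfies
\begin{equation}\label{e:u}
\Pi_p=\frac{\p u}{\p z_p}\quad(p\ge1),\qquad
\Pi_0=2u-\sum_{p\ge1}z_p\frac{\p u}{\p z_p}.
\end{equation}
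Thus $u$ determines $B(X)$.

\section{From the models of $X$ to the models of $Y$}

This section proves parts (2) and (3) of Theorem~\ref{t:main}.

\subsection{$B(X)\Rightarrow B(Y)$}\label{s:BXY}

The assertion about $\D$ is in Proposition~\ref{p:def}. Define $\sigma_i\in H^3(X)$ by $\sigma_i(\Gamma)=\Gamma\cdot S_i$, and put
\[
N_i\xi=\xi(S_i)\,\sigma_i,\qquad \mathbf N=\frac1{2\pi\ii}\sum\nolimits_i(\log w_i)N_i .
\]
Then $N_iN_{i'}=0$. By \S\ref{s:local}, every monodromy is a product of the $e^{\pm N_i}$, and a rotation of $r$ has monodromy $e^{\pm\sum N_i}$. For real $\xi$, the pairing of $\xi$ with $\sum N_i\xi$ is $\pm\sum\xi(S_i)^2$. So the invariant part of $H^3(X)$ is the annihilator $W_3$ of $V$. The vanishing cycles $\sigma_i$ span the annihilator $W_2$ of $V^\perp$. By \S\ref{s:global}, $W_3/W_2=H^3(Y)$, compatibly with the lattices and the intersection forms.

Proposition~\ref{p:per} says that $[\Omega]=e^{\mathbf N}P$, where $P:\M\to H^3(X)$ is holomorphic. Consider the filtration $\tilde F=e^{-\mathbf N}F$. We have $\tilde F^3=\CC P$ and $\tilde F^1=P^\perp$, and $\tilde F^2$ is spanned by
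\begin{equation}\label{e:frame}
P,\qquad \frac{\p P}{\p z_p}\quad(p>\mu),\qquad
\frac{\p P}{\p r_j}+\frac1{2\pi\ii}\sum\nolimits_ia_{ij}\sigma_i\quad(1\le j\le\mu).
\end{equation}
These vectors are holomorphic on $\M$, and evaluation on the $\alpha_p$ shows that they are everywhere independent. So $\tilde F$ extends over $\M$. Its restriction to $\M_Y$ is, by definition, the limiting Hodge filtration.

Along $r=0$, the intersection $\tilde F^2\cap W_3$ is spanned by $P$ and the $\p P/\p z_p$ with $p>\mu$. On $V^\perp=H_3(U)$, the values of $P$ are the periods of the holomorphic $3$-form of the resolved fibre. So $\tilde F^3$ and $\tilde F^2$ induce $F^3H^3(Y)$ and $F^2H^3(Y)$. Taking the orthogonal complement of $P$ gives the same for $F^1$. This proves (2). \qed

\subsection{Linked GW invariants}

Fix a generic perturbation $(J_m)$, a genus $g$, and a class $\beta\in H_2(X)$ of degree $d>0$. By Lemma~\ref{l:away}, for $X=X_m$ close to $\bar X$ all $J_m$-holomorphic stable maps of genus $g$ and class $\beta$ lie in $X^\circ$. The class of such a map in $H_2(X^\circ)$ records how it links with the $S_i$. By (G) this class is locally constant, so there is a decomposition into finitely many open and closed subsets
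\begin{equation}\label{e:dec}
\Mbar_g(X,J_m,\beta)=\coprod\nolimits_{\chi(\gamma)=\beta}\Mbar_g(X^\circ,J_m,\gamma).
\end{equation}
The virtual class decomposes accordingly.

\begin{definition}
The \emph{linked invariant} $N^{X^\circ}_{g,\gamma}$ is the count of $\Mbar_g(X^\circ,J_m,\gamma)$, for $m\notin\D$ sufficiently near $0$. If $\chi(\gamma)\ne0$ has degree $\le0$, there are no curves and the invariant is $0$.
\end{definition}

How small $m$ must be depends on $g$, $d$ and the perturbation. This is harmless, because the smooth fibres are deformation equivalent and $\Phi_m$ identifies all the groups $H_2(X_m^\circ)$.

\begin{proposition}\label{p:GW}
If $\chi(\gamma)\neq0$, then $N^{X^\circ}_{g,\gamma}=N^Y_{g,\gamma}$. In particular the linked invariants do not depend on any choice.
\end{proposition}

\begin{proof}
A holomorphic stable map to $Y$ of degree $\le0$ is contracted by $\psi$, so its class lies in $\ker\chi$. Thus both sides vanish unless $\gamma$ has degree $d>0$.

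In that case take $\e$ as in Lemma~\ref{l:away}, so small that $J_0$ is standard outside $U_\e$. Let $(J^1_m)$ be the perturbation given by (P3), and join $(J_m)$ to it by a segment. For small $m$, all curves along the segment stay in $\Phi_m(U_\e)$, by Lemma~\ref{l:away}(ii). So those of class $\gamma$ form an open and closed subset. By (V)(b) we may compute $N^{X^\circ}_{g,\gamma}$ with $J^1_m$. But
\[
\Phi_m:(U_\e,J_0)\longrightarrow(\Phi_m(U_\e),J_m^1)
\]
is an isomorphism of almost complex manifolds, and by Lemma~\ref{l:away} these two open sets contain all the curves in question. Hence
\[
\Mbar_g(X^\circ,J^1_m,\gamma)=\Mbar_g(Y,J_0,\gamma),
\]
and the two counts agree by (V)(c). The count on the right is $N^Y_{g,\gamma}$, by (V)(a) and (V)(b).
\end{proof}

The linked invariants of \cite[\S5]{LLW} are defined through a degeneration and are also identified there with $N^Y_{g,\gamma}$, so they are the same numbers.

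It remains to consider $\chi(\gamma)=0$. If $\gamma\ne0$, every holomorphic stable map of class $\gamma$ covers one $C_i$. So
\[
N^Y_{g,\gamma}=\sum\nolimits_{(i,n):\ n\ge1,\ n[\Sigma_i]=\gamma}c(g,n),
\]
where $c(g,n)$ is the universal contribution of degree $n$ covers of a $(-1,-1)$-curve, computed in \cite{FP}. This involves only the classes in $H_2(X^\circ)$ of the meridians $\Sigma_i$ of the $S_i$. The invariants with $\gamma=0$ depend only on the cohomology ring of $Y$ and on $c_2=-p_1/2$ and $c_3$. These are invariants of the oriented manifold obtained from $X$ by surgery along the $S_i$. This proves (3). \qed

\section{From the models of $Y$ to the models of $X$}

We now prove parts (1) and (4), and then show that the data used in (4) cannot be truncated.

\subsection{$A(Y)\Rightarrow A(X)$}

Add up the counts in \eqref{e:dec} and apply Proposition~\ref{p:GW}. This gives the formula in (1) and the finiteness of the sum. (In degree $\le0$ all terms vanish.) By \eqref{e:ins} the formula also holds with insertions, where $H^2(X)$ is embedded in $H^2(Y)$ by $\chi^*$. This embedding is the composite $H^2(X)\cong H^2(\bar X)\to H^2(Y)$. It preserves triple products, because the collapsing maps $X\to\bar X\leftarrow Y$ have degree one. So the classical part of the quantum product is recovered as well. This proves (1). \qed

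\subsection{The linked $B$ model}\label{s:linkedB}

Start from $Y$ and the curves $C_i$. Surgery gives the lattice $H_3(X)$ with its intersection form and monodromy. Choose the basis $\alpha_p,\beta_p$ as in \S\ref{s:global} and \S\ref{s:pre}, charts with $f(0,0)=1$, and chains $\theta_j(\e)$ representing $\beta_1,\dots,\beta_\mu$ as in \eqref{e:cycle}. All these choices are made on $Y$.

\subsubsection{Periods of $Y^\circ$}
On the miniversal formal deformation of $U$ the relative volume form is unique up to a unit of the base, since $H^0(U,\OO)=\CC$. Normalize it by $z_0=1$, and use its other $\alpha$-periods as coordinates. By Proposition~\ref{p:def}(iii), its periods over $\beta_p$, $p\in I$, are the Taylor series of the holomorphic functions $\Pi_p(r,s)$. These functions are thus determined by $U$, and so is
\[
u^\circ:=\tfrac12\sum\nolimits_{p\in I}z_p\Pi_p=\sum\nolimits_{n\ge0}u_n^\circ ,
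\]
where $u^\circ_n$ is homogeneous of degree $n$ in $r$. The term $u_0^\circ$ is the prepotential of $Y$.

\subsubsection{The linking matrix}
Let $\tilde Y$ be the blow-up of $Y$ along $C$. It is also the blow-up of $\bar X$ at the nodes, with exceptional divisors $E_i\cong\PP^1\times\PP^1$. On $Q_0\setminus0$ consider the universal $3$-form
\[
\kappa=\frac{\p}{\p t}\Big|_{t=0}\phi_t^*\Omega^{\st}.
\]

\begin{definition}\label{d:link}
For $1\le l\le\mu$, a \emph{normalized form of the third kind} is a smooth closed $3$-form $\eta_l$ on $U$ such that
\begin{enumerate}
\item[(a)] $\eta_l$ has type $(3,0)+(2,1)$;
\item[(b)] $\int_{\alpha_p}\eta_l=0$ for $p\in I$;
\item[(c)] near each $E_i$, the form $\eta_l-a_{il}\kappa$ extends smoothly to $\tilde Y$ and pulls back to zero on $E_i$.
\end{enumerate}
The \emph{linking matrix} of the exceptional curves is
\[
\Lambda_{jl}=\lim_{\e\to0}\Big(\int_{\theta_j(\e)}\eta_l-\frac{\log\e}{\pi\ii}\sum\nolimits_ia_{ij}a_{il}\Big).
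\]
The \emph{linked $B$ model} of $Y^\circ$ consists of its periods and the matrices $(a_{ij})$ and $(\Lambda_{jl})$.
\end{definition}

\begin{lemma}\label{l:link}
The forms $\eta_l$ exist. For any choice of them the limit exists, and
\[
\Lambda_{jl}=\frac{\p P_{\beta_j}}{\p r_l}\Big|_{m=0}.
\]
\end{lemma}

\begin{proof}
Take $\eta_l=\p_{r_l}(\Phi_m^*\Omega)|_{m=0}$, which is closed. Locally $\Phi_m^*\Omega$ is a product of three $1$-forms which have type $(1,0)$ at $m=0$. This gives (a). Condition (b) says that $\p z_p/\p r_l=0$ for $p\in I$.

For (c), differentiate $f(\phi_{w_i}(x),m)\,\phi_{w_i}^*\Omega^{\st}$. With $f$ and its derivatives evaluated at $(x,0)$, we get
\begin{equation}\label{e:eta}
\eta_l-a_{il}\kappa=a_{il}(f-1)\,\kappa
+\Big(\frac{\p f}{\p r_l}+a_{il}\sum\nolimits_\nu\frac{\bar x_\nu}{\rho^2}\frac{\p f}{\p x_\nu}\Big)\Omega^{\st}.
\end{equation}
Use local coordinates $(\lambda,y)$ on $\tilde Y$ with $x=\lambda\,\xi(y)$, so that $E_i=\{\lambda=0\}$. Then $\Omega^{\st}$ is a holomorphic multiple of $\lambda\,d\lambda\wedge dy_1\wedge dy_2$, and the functions $\lambda\bar x_\nu/\rho^2$ and $(f-1)/\lambda$ are smooth. Since $\phi_{c^2t}(cx)=c\,\phi_t(x)$ for $c\in\CC^*$, the form $\kappa$ is invariant under scaling. Since $\phi_t$ is holomorphic in $\lambda$, it does not involve $d\bar\lambda$. Hence $\kappa=\frac{d\lambda}\lambda\wedge\kappa'+\kappa''$, where $\kappa',\kappa''$ are smooth forms in $y$. So the right side of \eqref{e:eta} is a sum of smooth multiples of $\lambda$ and of $d\lambda$. This gives (c).

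For this $\eta_l$, differentiate \eqref{e:P} at $m=0$ and let $\e\to0$. By \eqref{e:small} we obtain the stated value of $\Lambda_{jl}$.

Let $\eta_l'$ be another choice. Then $\eta_l-\eta_l'$ is a smooth closed form on $\tilde Y$. Its class lies in $F^2H^3(\tilde Y)=F^2H^3(Y)$, and it vanishes by (b) and \eqref{e:alpha}. On a compact K\"ahler manifold $d$ is strict for the Hodge filtration, so $\eta_l-\eta_l'=d\zeta$ with $\zeta$ of type $(2,0)$. By (c), $\zeta|_{E_i}$ is closed, hence holomorphic, hence zero. The chain $\theta_j(0)$ lifts to a chain in $\tilde Y$ with boundary in $\bigcup E_i$. By Stokes' theorem $\int_{\theta_j(0)}d\zeta=0$, so $\eta'_l$ gives the same limit.
\end{proof}

\subsection{End of the proof}

Put
\[
L=\frac1{4\pi\ii}\sum\nolimits_iw_i^2\big(\log w_i-\tfrac12\big),
\qquad\text{so that}\qquad
\frac{\p L}{\p r_j}=\frac1{2\pi\ii}\sum\nolimits_ia_{ij}w_i\log w_i.
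\]
By Proposition~\ref{p:per} and \eqref{e:u}, the function $\hat u=u-L$ has $d\hat u=\sum_{p\ge1}P_{\beta_p}\,dz_p$. So it is holomorphic on $\M$. Expand it as $\sum_n\hat u_n$ by degree in $r$.

Let $\mathcal E=\sum_jr_j\,\p/\p r_j$. By the definitions of $u$ and $u^\circ$,
\[
u^\circ=u-\tfrac12\sum\nolimits_{j=1}^\mu r_j\Pi_j=(1-\tfrac12\mathcal E)\,u .
\]
Since $(1-\frac12\mathcal E)L$ is a quadratic form in $r$, it follows that $u_n^\circ=(1-\frac n2)\,\hat u_n$ for $n\neq2$.

Write the remaining term as $\hat u_2=\frac12\sum\Lambda_{jl}(s)\,r_jr_l$, with $\Lambda(s)$ symmetric. By Lemma~\ref{l:link}, its value at $[Y]$ is the linking matrix. Its derivatives come from periods of $Y^\circ$:
\[
\frac{\p\Lambda_{jl}}{\p z_p}=\frac{\p^2\Pi_p}{\p r_j\,\p r_l}\Big|_{r=0}\qquad(p>\mu).
\]
This proves \eqref{e:main}, with every term determined by the linked $B$ model. By \eqref{e:u} the same is true of $B(X)$. This proves (4) and completes the proof of Theorem~\ref{t:main}. \qed

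\subsection{Finite jets do not suffice}

The last result is not needed for the theorem. It explains the choice of data in Definition~\ref{d:link}.

\begin{proposition}\label{p:sharp}
Let $n\ge2$ and $c\in\CC$. Near $0$, the prepotential $u+c\,r_1^n$ defines a polarized VHS on $\M\setminus\D$ with the same integral local system as $B(X)$. Its periods over $H_3(Y^\circ)$ agree with those of $X$ modulo $r_1^n$, and agree exactly if $n=2$. For each $n$, these variations fall into uncountably many isomorphism classes.
\end{proposition}

\begin{proof}
Define a period vector $\Omega_c$ by \eqref{e:u}, and a flag from it as in \S\ref{s:pre}. For any prepotential, $F^2$ is Lagrangian and the flag is horizontal. The monodromy is unchanged, since $r_1^n$ is single-valued. The only period over $H_3(U)$ which changes is $\Pi_0$, and it changes by $(2-n)c\,r_1^n$.

The Hodge--Riemann inequalities say that $\ii\int\xi\wedge\bar\xi$ is positive on $\Omega_c$ and has signature $(1,h)$ on $F^2$. Use the frame $\Omega_c,\p_s\Omega_c,\p_r\Omega_c$, which is $e^{\mathbf N}$ times a holomorphic frame as in \eqref{e:frame}. The Gram matrix is the sum of a matrix which is continuous at $0$ and the block $\pm\frac1\pi\sum_ia_{ij}a_{il}\log|w_i|$ in the $r$ directions. This block is definite, and its eigenvalues tend to infinity. The block of $\Omega_c,\p_s\Omega_c$ tends to the nondegenerate Gram matrix of $Y$. Neither depends on $c$. So near $0$ the signs are the same as for $c=0$.

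Finally, a VHS determines its prepotential once a flat integral symplectic basis is chosen, and there are countably many such bases. So each isomorphism class contains only countably many values of $c$.
\end{proof}

The case $n=2$ shows that $\Lambda$ cannot be omitted. Large $n$ shows that no finite jet along $\M_Y$ singles out $B(X)$ among polarized variations with its monodromy. We do not claim that the variations with $c\ne0$ come from geometry.

\end{document}
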